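\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Allen--Cahn dynamics with two spherical wells]{A short proof of the sharp interface limit for a vector-valued Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vector-valued Allen--Cahn equation with a potential that vanishes on two concentric spheres. Dong and Wang showed that every smooth solution of the limiting two-phase flow admits approximate solutions of arbitrary order, and that these are spectrally and nonlinearly stable. We give a short, self-contained proof of all three results. The approximate solutions are obtained by repeating one linear correction step, in which the flux of the direction field is an unknown. The spectral bound follows from an explicit positive supersolution and integration by parts.
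\end{abstract}

\maketitle

\section{Introduction}

The Allen--Cahn equation $\pa_tu=\Delta u-\ve^{-2}F'(u)$, with $F$ a double-well potential, is the basic diffuse model of a phase boundary \cite{AC}. Its transition layers have width $\ve$, and in the limit they move by mean curvature \cite{C92,dMS,ESS,Il}. Rubinstein, Sternberg and Keller \cite{RSK1,RSK2} considered vector-valued $u$ and wells that are manifolds. They predicted that the layer still moves by mean curvature, and that on either side $u$ evolves by the heat flow of harmonic maps into the corresponding well.

Bronsard--Stoth \cite{BS} confirmed this for two concentric circles under radial symmetry, and found that the two flows are coupled by a jump of the gradient. Lin--Pan--Wang \cite{LPW} treated energy minimizers for general wells. Two methods are available for the dynamics without symmetry. The first goes back to \cite{dMS,ABC}: one builds approximate solutions of high order and bounds the spectrum of the linearized operator from below. This was done for the isotropic--nematic transition in \cite{FWZZ}, for the orthogonal group in \cite{FLWZ}, and for two concentric spheres by Dong--Wang \cite{DW}. The second method combines a modulated energy with compactness \cite{Liu,W1}. It needs no expansion, and it yields weak solutions of the bulk equations rather than approximations of every order in strong norms.

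This paper gives a short proof of the theorems of \cite{DW}. Let $\Omega=\mathbb T^m$, $n\ge2$ and $0<a<b$. The equation for $u^\ve:\Omega\times[0,T]\to\R^n$ is
\begin{equation}\label{AC}
\pa_tu^\ve=\Delta u^\ve-\ve^{-2}f(u^\ve),
\end{equation}
where
\[
f=\pa_uF,\qquad F(u)=W(|u|),\qquad W(s)=\tfrac14(s^2-a^2)^2(s^2-b^2)^2 .
\]
The limit system concerns closed hypersurfaces $\Gamma_t$, separating $\Omega$ into $\Omega_t^+$ and $\Omega_t^-$, and maps $\omega^\pm$ into $\mathbb S^{n-1}$:
\begin{equation}\label{limit}
\begin{cases}
\pa_t\omega^\pm=\Delta\omega^\pm+|\nabla\omega^\pm|^2\omega^\pm&\text{in }\Omega_t^\pm,\\
V=\kappa&\text{on }\Gamma_t,\\
\omega^+=\omega^-,\quad b^2\pa_\nu\omega^+=a^2\pa_\nu\omega^-&\text{on }\Gamma_t.
\end{cases}
\end{equation}
Here $V$ is the normal velocity, $\kappa$ is the mean curvature, and the unit normal $\nu$ points into $\Omega_t^+$. We fix a solution on $[0,T]$ that is smooth up to the interface from both sides; for local existence see \cite{W2}.

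Put $Q=\Omega\times[0,T]$, let $Q^\pm$ be the closures of the two phases in $Q$, and let $\Gamma=Q^+\cap Q^-$. Choose $d\in C^\infty(Q)$ that has the sign $\pm$ in $\Omega_t^\pm$ and equals the signed distance to $\Gamma_t$ on $\{|d|<\delta\}$. Set $\rho^-=a$ and $\rho^+=b$. Let $\theta$ solve $\theta'=\sqrt{2W(\theta)}$ with $\theta(0)=(a+b)/2$. Then $\theta''=W'(\theta)$, and with $\alpha_\pm=\sqrt{W''(\rho^\pm)}>0$,
\begin{equation}\label{theta}
|\theta(z)-\rho^\pm|\asymp\theta'(z)\asymp e^{-\alpha_\pm|z|}\quad(\pm z\ge0),\qquad |\theta^{(i)}|\le C_i\theta'\quad(i\ge1).
\end{equation}

The first theorem provides the approximate solutions.

\begin{theorem}[Approximate solutions]\label{T1}
For every integer $K\ge1$ and all small $\ve$ there is a smooth map $u^K:Q\to\R^n$ with the following properties. Together with its residual $\cR^K=\pa_tu^K-\Delta u^K+\ve^{-2}f(u^K)$ it satisfies
\begin{gather}
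|\pa^iu^K|\le C_i\ve^{-i},\qquad|\pa^i\cR^K|\le C_i\ve^{K-1-i}\qquad(i\ge0),\label{res}\\
|u^K-\rho^\pm\omega^\pm|\le C\big(\ve+e^{-\alpha_\pm|d|/\ve}\big)\quad\text{in }Q^\pm.\label{conv}
\end{gather}
Its modulus $\rho=|u^K|$ and its direction $\omega=u^K/\rho$ satisfy
\begin{equation}\label{shape}
|\rho-\theta(d/\ve-h)|\le C\ve^2,\qquad
|\pa_t\rho-\pa_td\,\nabla d\cdot\nabla\rho|+|\pa_t\omega|+|\nabla\omega|\le C,
\end{equation}
for a smooth function $h=h^\ve(x,t)$ with $|h|+|\nabla h|+|\Delta h|\le C$ and $|\nabla d\cdot\nabla h|\le C(\ve+|d|)$.
\end{theorem}

The next two theorems hold for every family with these properties, however it was constructed. With $G(s)=\frac12(s-a^2)^2(s-b^2)^2$ one has
\[
Df(u^K)u\cdot u=G'(|u^K|^2)|u|^2+2G''(|u^K|^2)(u^K\cdot u)^2 .
\]

\begin{theorem}[Spectral lower bound]\label{T2}
Let $u^K$ have the properties in Theorem~\ref{T1}. There is a constant $C$ such that, for all small $\ve$, all $t\in[0,T]$ and all $u\in H^1(\Omega;\R^n)$,
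\begin{equation}\label{spec}
\int_\Omega\Big(|\nabla u|^2+\ve^{-2}Df(u^K)u\cdot u\Big)dx\ge-C\int_\Omega|u|^2dx .
\end{equation}
\end{theorem}

\begin{theorem}[Nonlinear stability]\label{T3}
Put $\tau=[m/2]+1$, $k=3\tau+3$, $K=k+1$ and $\cE(u)=\sum_{i=0}^\tau\ve^{6i}\|\pa^iu\|_{L^2}^2$. Let $u^K$ have the properties in Theorem~\ref{T1}. For every $C_0$ there are $\ve_0,C_1>0$ with the following property. If $\ve\le\ve_0$ and $u^\ve$ solves \eqref{AC} with $\cE\big((u^\ve-u^K)(\cdot,0)\big)\le C_0\ve^{2k}$, then
\[
\cE\big((u^\ve-u^K)(\cdot,t)\big)\le C_1\ve^{2k}\qquad\text{for }0\le t\le T .
\]
\end{theorem}

In particular $|u^\ve-u^K|\le C\ve^3$, so \eqref{conv} holds for $u^\ve$ as well. These statements contain Theorems 1.1--1.3 of \cite{DW}.

We now describe the proof. In \cite{DW} the vector $u$ itself is expanded. The leading term is a quasi-minimal connecting orbit in the sense of \cite{FLWZ}, and the higher terms are written in frames transported along it. Auxiliary unknowns are added to the equation, the solvability conditions are computed at every order, and the inner and outer series are glued. We use instead a single ansatz on all of $Q$:
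\[
u=\rho\,\frac v{|v|},\qquad\rho=\theta(z-h)+\ve^2\phi,\qquad v=p+\ve\int_0^z\frac{j(y)}{\theta(y-h)^2}\,dy,\qquad z=\frac d\ve .
\]
The vector $v$ is unconstrained, and $j$ stands for the flux $\rho^2\pa_\nu v$. In these unknowns the leading-order system is triangular. The equation for the direction involves neither $h$ nor $\phi$, and inside the layer it reads $\pa_zj=0$, which is the jump condition in \eqref{limit}. The equation for the modulus is an ODE for $\phi$, whose solvability condition is a heat equation for $h$. The linearized system has the same structure, so it can be solved for every right-hand side. Each residual can therefore be reduced by a factor $\ve$, and no higher-order term has to be computed.

For Theorem~\ref{T2} we write $u=\xi\omega+\rho w$ with $w\perp\omega$. The cross terms are the main difficulty of the spectral estimate in \cite{DW}. After one integration by parts, their only coefficient that could be singular is the tangential part of $\dv(\rho^2\nabla\omega)$, and the equation itself shows that this is bounded. There remains the scalar estimate of de Mottoni--Schatzman \cite{dMS} and Chen \cite{C94}, which we reprove in a few lines with a supersolution.

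Several ingredients are borrowed. The polar decomposition appears in \cite{BS,DW}. Trading a factor $d$ for $\ve z$ is a device of \cite{ABC}, and the shifted profile is used as in Chen--Hilhorst--Logak \cite{CHL}. Improving a residual by solving the same model problems at each step is the point of view explained by Grieser \cite{Gr}. Factoring out the modulus is familiar from Lassoued--Mironescu \cite{LM}, and one-dimensional versions occur in \cite{FLWZ,DW}. The use of a positive supersolution to bound a spectrum is classical \cite{Ba}. Ours is suggested by the Jacobian weight in \cite{C94} and the barriers in \cite{C92}. The deduction of Theorem~\ref{T3} is the energy argument of \cite{DW}. No result of these papers is assumed: we rely only on textbook facts about Sobolev spaces and elliptic and parabolic equations.

Section~\ref{S2} introduces the ansatz and computes its outer and inner limits. Sections~\ref{S3}, \ref{S4} and \ref{S5} prove Theorems~\ref{T1}, \ref{T2} and \ref{T3}. Two standard linear problems are solved in Appendix~\ref{App}.

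\subsection*{Notations}
\begin{itemize}
\item Constants do not depend on $\ve$ or $t$. The symbol $\pa^i$ denotes spatial derivatives of order $i$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.
\item $\sigma=\int_\R(\theta')^2dz$, and $\chi$ is a smooth function with $\chi(z)=0$ for $z\le0$ and $\chi(z)=1$ for $z\ge1$.
\item A smooth function that vanishes on $\Gamma$ is $d$ times a smooth function. The law $V=\kappa$ therefore means that $(\pa_t-\Delta)d=c\,d$ with $c\in C^\infty(Q)$.
\item A smooth function $h$ on $Q$ is \emph{normally constant} if $\nabla d\cdot\nabla h=0$ on $\{|d|<\delta/2\}$. Every smooth function on $\Gamma$ has such an extension. For such $h$, the restriction of $(\pa_t-\Delta)h$ to $\Gamma$ is the heat operator of the moving surface $\Gamma_t$ applied to $h|_\Gamma$. Hence, for any $\beta_1,\beta_2\in C^\infty(\Gamma)$, the equation
\begin{equation}\label{heat}
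(\pa_t-\Delta)h=\beta_1h+\beta_2\quad\text{on }\Gamma
\end{equation}
has a normally constant solution: solve this linear parabolic equation on the closed surfaces $\Gamma_t$ with zero initial value, and extend.
\end{itemize}

\section{Outer and inner limits}\label{S2}

\subsection{Equations for the modulus and the direction}
Let $u=\rho\omega$ with $\rho>0$ and $|\omega|=1$, and let $P=I-\omega\otimes\omega$. Since $f(u)=W'(\rho)\omega$ and $\omega\cdot\Delta\omega=-|\nabla\omega|^2$,
\begin{equation}\label{polar}
\begin{split}
(\pa_t-\Delta)u+\ve^{-2}f(u)={}&\big((\pa_t-\Delta)\rho+\ve^{-2}W'(\rho)+\rho|\nabla\omega|^2\big)\omega\\
&+\rho^{-1}P\big(\rho^2\pa_t\omega-\dv(\rho^2\nabla\omega)\big).
\end{split}
\end{equation}
To remove the constraint we write $\omega=v/|v|$. For $|v|\ge1/2$ put
\[
e(v,\nabla v)=\Big|\nabla\frac v{|v|}\Big|^2,\qquad
N(v,\nabla v)=\frac1{|v|^2}\Big(|\nabla v|^2v-2\sum_i(v\cdot\pa_iv)\pa_iv\Big),
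\]
and extend $e$ and $N$ smoothly to all $v\in\R^n$. Note that $N=|\nabla v|^2v$ if $|v|\equiv1$. Define
\begin{align*}
R&=(\pa_t-\Delta)\rho+\ve^{-2}W'(\rho)+\rho\,e(v,\nabla v),\\
S&=\rho^2\big(\pa_tv-N(v,\nabla v)\big)-\dv(\rho^2\nabla v).
\end{align*}
Suppose that $|v|\ge1/2$. Then $P\pa_tv=|v|\pa_t\omega$, $PN=-2\nabla|v|\cdot\nabla\omega$ and
\[
P\dv(\rho^2\nabla v)=|v|P\dv(\rho^2\nabla\omega)+2\rho^2\nabla|v|\cdot\nabla\omega .
\]
So \eqref{polar} becomes
\begin{equation}\label{RS}
(\pa_t-\Delta)u+\ve^{-2}f(u)=R\,\omega+(\rho|v|)^{-1}PS .
\end{equation}
Our task is to make $R$ and $S$ small.

\subsection{Two-scale functions}
A \emph{profile} is a smooth scalar or vector function $U(z,x,t,\ve)$ on $\R\times Q\times[0,1]$ such that $\pa_zU$ and all its derivatives decay faster than any power of $|z|$, uniformly in $(x,t,\ve)$. A profile has smooth limits $U^\pm(x,t,\ve)$ as $z\to\pm\infty$. It is a \emph{layer} if $U^\pm=0$. Derivatives and smooth functions of profiles are profiles, and so are primitives in $z$ of layers. A layer multiplied by a profile or by $z$ is a layer. We write
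\begin{gather*}
[U](x,t)=U\big(d(x,t)/\ve,x,t,\ve\big),\\
\cA=\{[U]:U\text{ a profile}\},\qquad\cL=\{[U]:U\text{ a layer}\},\qquad\cB=\cA+\ve^{-1}\cL .
\end{gather*}
Elements of $\cA$ are bounded uniformly in $\ve$. Derivatives of a profile in $(x,t)$ are taken at fixed $z$. Thus, for a first-order derivative $\pa$ in $x$ or $t$,
\begin{equation}\label{chain}
\pa[U]=[\pa U]+\ve^{-1}[\pa_zU]\,\pa d\in\cB\subset\ve^{-1}\cA .
\end{equation}

The \emph{outer limits} and the \emph{inner limit} of $u=[U]$ are
\[
u^\pm=U^\pm|_{\ve=0}\ \text{ on }Q^\pm,\qquad\hat u=U|_{\ve=0}\ \text{ on }\R\times\Gamma .
\]
They do not depend on the choice of $U$. Indeed, they are the limits of $u$ as $\ve\to0$ at fixed points off $\Gamma$, and at the points $(x+\ve z\nu,t)$ with $(x,t)\in\Gamma$. In the same way $u=u_0+\ve^{-1}u_1\in\cB$ has the limits $u^\pm=u_0^\pm$ and $\widehat{\ve u}=\hat u_1$. The following lemma takes the place of matching and gluing.

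\begin{lemma}\label{div}
\textup{(i)} If $u\in\cA$, $u^\pm=0$ and $\hat u=0$, then $u\in\ve\cA$.

\textup{(ii)} If $u\in\cB$, $u^\pm=0$ and $\widehat{\ve u}=0$, then $u\in\ve\cB$.
\end{lemma}

\begin{proof}
We make two observations.

First, $u\in\cL$ and $\hat u=0$ imply $u\in\ve\cL$. Indeed, by Taylor's formula the layer of $u$ equals $\ve U_1+d\,U_2$ with layers $U_1,U_2$, and $[d\,U_2]=\ve[zU_2]$.

Second, $u=[U]\in\cA$ and $u^\pm=0$ imply $u\in\cL+\ve\cA$. Indeed, let $U_0=U|_{\ve=0}$, so that $u-[U_0]\in\ve\cA$. Since $U_0^\pm=0$ where $\pm d\ge0$, the profile $\chi(z)U_0^++\chi(-z)U_0^-$ vanishes at $z=d/\ve$. Subtracting it from $U_0$ leaves a layer.

For (i), apply the second observation and then the first. For (ii), the first observation gives $u\in\cA$, and the second gives $u\in\cL+\ve\cA=\ve\cB$.
\end{proof}

\subsection{The ansatz}
The unknown is $X=(h,p,j,\phi)$. The functions $h$ and $p$ are smooth on $Q\times[0,1]$ and normally constant for each $\ve$, while $j$ and $\phi$ are profiles. The entries $p,j$ take values in $\R^n$, and $h,\phi$ are scalar. Write $\Theta$, $\Theta'$, $\Theta''$ for $\theta$, $\theta'$, $\theta''$ evaluated at $z-h$, and set
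\begin{equation}\label{ansatz}
q=\Theta^{-2}j,\qquad\rho=[\Theta+\ve^2\phi],\qquad v=p+\ve\int_0^{d/\ve}q\,dz .
\end{equation}

\begin{lemma}\label{lim}
For every $X$ we have $v,\pa_tv,\nabla v,R\in\cA$ and $S\in\cB$. In the following formulas $X$ is evaluated at $\ve=0$. The outer limits of $v$ are $v^\pm=p+d\,(\rho^\pm)^{-2}j^\pm$, and
\begin{equation}\label{Slim}
S^\pm=(\rho^\pm)^2\big((\pa_t-\Delta)v^\pm-N(v^\pm,\nabla v^\pm)\big),\qquad\widehat{\ve S}=-\pa_zj .
\end{equation}
The function $R$ has the same outer and inner limits as $[L_h\phi+g]$, where
\begin{equation}\label{Rlim}
\begin{gathered}
L_h=-\pa_z^2+W''(\Theta),\qquad\bar v=p+d\,q,\\
g=\Theta'\big(cz-(\pa_t-\Delta)h\big)-\Theta''|\nabla h|^2+\Theta\,e(\bar v,\nabla\bar v).
\end{gathered}
\end{equation}
On $\Gamma$ one has $\bar v=p$ and $\nabla\bar v=\nabla p+\Theta^{-2}j\otimes\nu$.
\end{lemma}

\begin{proof}
For a profile $q$ let $Iq=\ve\int_0^{d/\ve}q\,dz$. Integration by parts and differentiation give
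\[
Iq=\Big[d\,q-\ve\int_0^zy\,\pa_zq(y)\,dy\Big],\qquad\pa(Iq)=[q]\,\pa d+I(\pa q).
\]
So $v$ and $\pa v$ belong to $\cA$, with profiles that reduce to $\bar v$ and $\pa\bar v$ at $\ve=0$. Since $\pa_\nu p=0$, the inner limit of $\rho^2\nabla d\cdot\nabla v$ is $j$. Applying \eqref{chain} to $\dv(\rho^2\nabla v)$ gives $S\in\cB$ and \eqref{Slim}.

The functions $c_1=(1-|\nabla d|^2)/d^2$ and $c_2=2\nabla d\cdot\nabla h/d$ are smooth and vanish near $\Gamma$. From $\theta''=W'(\theta)$, $(\pa_t-\Delta)d=cd$ and $d=\ve z$ we obtain the exact formula
\begin{align*}
R={}&\Big[\Theta'\big(cz-(\pa_t-\Delta)h\big)+\Theta''\big(c_1z^2+c_2z-|\nabla h|^2\big)+\phi\int_0^1W''(\Theta+y\ve^2\phi)\,dy\Big]\\
&+\ve^2(\pa_t-\Delta)[\phi]+\rho\,e(v,\nabla v).
\end{align*}
By \eqref{chain}, $\ve^2(\pa_t-\Delta)[\phi]+[\,|\nabla d|^2\pa_z^2\phi]\in\ve\cA$. Hence $R\in\cA$. At $\ve=0$ its profile differs from $L_h\phi+g$ by a layer that vanishes near $\Gamma$, and such a layer has zero limits.
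\end{proof}

Write $\cF(X)=(R,S)\in\cA\times\cB$, and let $\cF_0(X)=(R^\pm,\hat R,S^\pm,\widehat{\ve S})$ be its limits. They depend only on $X_0=X|_{\ve=0}$.

\begin{lemma}\label{pert}
Let $Y$ be an unknown of the same type as $X$, independent of $\ve$, and let $k\ge1$. Then $\cF(X+\ve^kY)=\cF(X)+\ve^kZ$, where $Z\in\cA\times\cB$ has the limits $\frac{d}{ds}\cF_0(X_0+sY)|_{s=0}$.
\end{lemma}

\begin{proof}
The preceding proof gives explicit expressions $R=[U_1]$ and $S=[U_2]+\ve^{-1}[U_3]$, with $U_3$ a layer. The $U_i$ are formed from $X$ by differentiation in $(z,x,t)$, smooth composition, multiplication of layers by $z$, and integration. No division by $\ve$ occurs. For $X+sY$ they are therefore smooth in $s\in[0,1]$, and all their $s$-derivatives have the required decay, uniformly in $s$. Write $U_i(s)=U_i(0)+s\tilde U_i(s)$ and put $s=\ve^k$. Then $\tilde U_i(\ve^k)$ is a profile, and a layer if $i=3$. At $\ve=0$ it equals $\pa_sU_i(0)$.
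\end{proof}

\section{Solving the outer/inner systems}\label{S3}

We construct $X_0,X_1,\dots$, all independent of $\ve$, such that
\begin{equation}\label{goal}
\cF(X_0+\ve X_1+\dots+\ve^{k-1}X_{k-1})\in\ve^k(\cA\times\cB)\qquad\text{for all }k\ge1 .
\end{equation}

\subsection{Linear problems}
In this subsection nothing depends on $\ve$ except through the bracket $[\,\cdot\,]$. The first two lemmas are standard, and are proved in Appendix~\ref{App}.

\begin{lemma}\label{ode}
Let $h\in C^\infty(Q)$, and let $g$ be a profile with $\int_\R g\,\Theta'dz=0$ on $\Gamma$. Then there is a profile $\phi$ such that the outer and inner limits of $[L_h\phi+g]$ vanish.
\end{lemma}

\begin{lemma}\label{trans}
Let $B^\pm$ be linear first-order differential operators in $x$, with matrix coefficients smooth on $Q^\pm$. For any $r^\pm\in C^\infty(Q^\pm;\R^n)$ and $\gamma\in C^\infty(\Gamma;\R^n)$ there are $w^\pm\in C^\infty(Q^\pm;\R^n)$ such that $(\pa_t-\Delta+B^\pm)w^\pm=r^\pm$ in $Q^\pm$ and
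\begin{equation}\label{jump}
w^+=w^-,\qquad b^2\pa_\nu w^+-a^2\pa_\nu w^-=\gamma\qquad\text{on }\Gamma .
\end{equation}
\end{lemma}

The third lemma converts a solution of \eqref{jump} into the unknowns $p$ and $j$.

\begin{lemma}\label{flux}
Let $\ell$ be a layer, and let $w^\pm\in C^\infty(Q^\pm;\R^n)$ satisfy \eqref{jump} with $\gamma=\int_\R\ell\,dz$. Then there are a normally constant $p$ and a profile $j$ such that
\[
p+d\,(\rho^\pm)^{-2}j^\pm=w^\pm\ \text{ in }Q^\pm,\qquad\pa_zj=\ell\ \text{ on }\Gamma .
\]
\end{lemma}

\begin{proof}
Let $p$ be a normally constant extension of $w^\pm|_\Gamma$. Let $j^\pm$ be a smooth extension of $(\rho^\pm)^2(w^\pm-p)/d$ from $Q^\pm$ to $Q$. Put
\[
j=j^-+\int_{-\infty}^z\ell\,dy+\chi(z)\Big(j^+-j^--\int_\R\ell\,dy\Big).
\]
This profile has the limits $j^\pm$. On $\Gamma$ we have $j^\pm=(\rho^\pm)^2\pa_\nu w^\pm$, so the last term vanishes there.
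\end{proof}

\subsection{Solving $X_0$}
By \eqref{limit}, Lemma~\ref{flux} applies to $w^\pm=\omega^\pm$ and $\ell=0$. It gives $p_0$ and $j_0$ for which $v^\pm=\omega^\pm$ and $j_0|_\Gamma$ is independent of $z$. By \eqref{Slim} and the harmonic map flow equation, the limits of $S$ vanish for any choice of $h$ and $\phi$.

Next use $\int_\R\theta'\theta''dz=0$ and translate $z$ by $h$. On $\Gamma$ the function $g$ of \eqref{Rlim} then satisfies
\[
\int_\R g\,\Theta'dz=\sigma\big(ch-(\pa_t-\Delta)h\big)+\int_\R\Big(cz(\theta')^2+\theta\theta'\,e\big(p_0,\nabla p_0+\theta^{-2}j_0\otimes\nu\big)\Big)dz .
\]
The last integral does not involve $h$. So the vanishing of the right-hand side is an equation of the form \eqref{heat}; let $h_0$ solve it. Lemma~\ref{ode} now provides $\phi_0$ for which the limits of $R$ vanish. By Lemma~\ref{div}, $X_0=(h_0,p_0,j_0,\phi_0)$ satisfies \eqref{goal} with $k=1$.

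\subsection{Solving $X_k$}
Assume \eqref{goal} for some $k\ge1$, and write the residuals as
\[
R=\ve^k[r],\qquad S=\ve^k\big([r_1]+\ve^{-1}[\ell]\big),
\]
with $\ell$ a layer. From now on $r$, $r_1$ and $\ell$ are evaluated at $\ve=0$, and $\Theta=\theta(z-h_0)$. By Lemmas~\ref{pert} and \ref{div}, \eqref{goal} will hold for $k+1$ once we find $X_k=(h_k,p_k,j_k,\phi_k)$ such that $\frac d{ds}\cF_0(X_0+sX_k)|_{s=0}$ cancels the limits of $\ve^{-k}(R,S)$.

\emph{The direction.} Put $w^\pm=p_k+d\,(\rho^\pm)^{-2}j_k^\pm$. By \eqref{Slim}, the conditions coming from $S$ are
\begin{gather*}
(\pa_t-\Delta)w^\pm-DN(\omega^\pm,\nabla\omega^\pm)(w^\pm,\nabla w^\pm)=-(\rho^\pm)^{-2}r_1^\pm\quad\text{in }Q^\pm,\\
\pa_zj_k=\ell\quad\text{on }\Gamma .
\end{gather*}
They contain neither $h_k$ nor $\phi_k$. Solve the first equation by Lemma~\ref{trans} with $\gamma=\int_\R\ell\,dz$. Lemma~\ref{flux} then gives $p_k$ and $j_k$.

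\emph{The modulus.} The derivative of $L_h\phi+g$ at $X_0$ in the direction $X_k$ is $L_{h_0}\phi_k+\dot g$, where the profile $\dot g$ does not contain $\phi_k$. By \eqref{Rlim} and the last assertion of Lemma~\ref{lim},
\[
\dot g=-\Theta'(\pa_t-\Delta)h_k-2\Theta''\nabla h_0\cdot\nabla h_k+g_1h_k+g_2\qquad\text{on }\Gamma,
\]
with profiles $g_1,g_2$ determined by $X_0$, $p_k$ and $j_k$. The condition $\int_\R(\dot g+r)\Theta'dz=0$ on $\Gamma$ thus reads
\[
\sigma(\pa_t-\Delta)h_k=h_k\int_\R g_1\Theta'dz+\int_\R(g_2+r)\Theta'dz .
\]
This is again of the form \eqref{heat}; let $h_k$ solve it. Lemma~\ref{ode} gives $\phi_k$ such that $[L_{h_0}\phi_k+\dot g+r]$ has zero limits. The induction is complete.

\subsection{Constructing approximate solutions}
We can now prove Theorem~\ref{T1}. Define $\rho$ and $v$ by \eqref{ansatz} with $X=\sum_{k<K}\ve^kX_k$. By \eqref{goal}, both $R$ and $S$ belong to $\ve^{K-1}\cA$.

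Let $q_0$ be the value of $q$ at $\ve=0$. In $Q^\pm$ we have $\omega^\pm=p_0+d\,q_0^\pm$ and $\pm z\ge0$, so
\[
v-\omega^\pm=\ve[z(q_0-q_0^\pm)]+O(\ve)=O(\ve).
\]
Also $\rho=\theta(d/\ve-h)+O(\ve^2)$. For small $\ve$ it follows that $|v|\ge1/2$ and $\rho\ge a/2$. Hence $1/|v|$ and $1/\rho$ agree with globally smooth functions of $v$ and $\rho$.

Put $u^K=\rho v/|v|$. For small $\ve$ it agrees with an element of $\cA$, and by \eqref{RS} its residual agrees with an element of $\ve^{K-1}\cA$. So \eqref{res} follows from \eqref{chain}, and \eqref{conv} follows from \eqref{theta}.

It remains to check \eqref{shape}. The function $h$ is normally constant and smooth on $Q\times[0,1]$. The derivatives $\pa_t\omega$ and $\nabla\omega$ are bounded because $\pa_tv,\nabla v\in\cA$. Finally, by \eqref{chain},
\[
\pa_t\rho-\pa_td\,\nabla d\cdot\nabla\rho=\ve^{-1}\pa_td\,(1-|\nabla d|^2)\,[\Theta'+\ve^2\pa_z\phi]+O(1).
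\]
This is bounded, since $1-|\nabla d|^2=O(|d|)$ and $z(\Theta'+\ve^2\pa_z\phi)$ is a layer. \qed

\section{Spectral lower bound for the linearized operator}\label{S4}

In this section we prove Theorem~\ref{T2}. Fix $t$ and write $u^K=\rho\omega$. By \eqref{shape}, $a/2\le\rho\le2b$ for small $\ve$. All integrals are over $\Omega$.

\subsection{Estimate for the radial part}

\begin{lemma}\label{scalar}
For every $\xi\in H^1(\Omega)$,
\[
\int\big(|\nabla\xi|^2+\ve^{-2}W''(\rho)\xi^2\big)\ge-C\int\xi^2 .
\]
\end{lemma}

\begin{proof}
Let $H=-\Delta+\ve^{-2}W''(\rho)$. For a smooth function $\psi>0$, the left-hand side equals
\[
\int\psi^2|\nabla(\xi/\psi)|^2+\int\frac{H\psi}{\psi}\,\xi^2 .
\]
So it is enough to find $\psi>0$ with $H\psi\ge-C\psi$. We take
\[
\psi=\mu\,\theta'(\zeta)+M\ve^2,\qquad\zeta=d/\ve-h,\qquad\mu=\exp\big(-\tfrac12d\,\Delta d\big),
\]
with a constant $M>0$ chosen below. Since $\theta'''=W''(\theta)\theta'$,
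\begin{align*}
H\big(\mu\theta'(\zeta)\big)={}&\mu\theta'''\big(\ve^{-2}-|\nabla\zeta|^2\big)-\theta''\big(\mu\Delta\zeta+2\nabla\mu\cdot\nabla\zeta\big)-\theta'\Delta\mu\\
&+\ve^{-2}\big(W''(\rho)-W''(\theta)\big)\mu\theta' .
\end{align*}
We have $1-|\nabla d|^2=O(d^2)$, and the choice of $\mu$ gives $\mu\Delta d+2\nabla\mu\cdot\nabla d=O(|d|)$. Together with the bounds on $h$ and $|d|\le C\ve(1+|\zeta|)$, this yields
\[
\ve^{-2}-|\nabla\zeta|^2=O(1+\zeta^2),\qquad\mu\Delta\zeta+2\nabla\mu\cdot\nabla\zeta=O(1+|\zeta|).
\]
By \eqref{theta} and \eqref{shape}, $|H(\mu\theta')|\le C_*$ for some constant $C_*$. Therefore
\[
H\psi\ge-C_*+MW''(\rho).
\]
Choose $z_0,c_0>0$ such that $W''(\rho)\ge c_0$ wherever $|\zeta|\ge z_0$, for all small $\ve$, and let $M=C_*/c_0$. Where $|\zeta|\ge z_0$ we get $H\psi\ge0$. Where $|\zeta|\le z_0$, the function $\psi$ is bounded below by a positive constant, so $H\psi\ge-C\psi$.
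\end{proof}

\subsection{Estimate for the tangential and cross terms}
By \eqref{res}, $\cR^K$ is bounded. The two components of \eqref{polar}, combined with \eqref{shape}, give
\begin{equation}\label{two}
P\dv(\rho^2\nabla\omega)=O(1),\qquad\ve^{-2}W'(\rho)-\Delta\rho=-\pa_td\,\nabla d\cdot\nabla\rho+O(1).
\end{equation}
By density we may assume that $u$ is smooth. Write $u=\xi\omega+\rho w$ with $w\cdot\omega=0$. Then $|u|^2=\xi^2+\rho^2|w|^2$ and
\[
Df(u^K)u\cdot u=W''(\rho)\xi^2+\rho W'(\rho)|w|^2 .
\]
The Dirichlet integral of $u$ has three parts. The first two satisfy
\[
|\nabla(\xi\omega)|^2\ge|\nabla\xi|^2,\qquad\int|\nabla(\rho w)|^2=\int\big(\rho^2|\nabla w|^2-\rho\Delta\rho\,|w|^2\big).
\]
In the cross term we use $\omega\cdot\pa_iw=-w\cdot\pa_i\omega$ and integrate by parts to remove the derivative from $\xi$:
\begin{align*}
\int\nabla(\xi\omega):\nabla(\rho w)&=\sum_i\int\Big((\xi\pa_i\rho-\rho\pa_i\xi)\,w\cdot\pa_i\omega+\xi\rho\,\pa_i\omega\cdot\pa_iw\Big)\\
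&=\int\xi\Big(2\rho\,\nabla\omega:\nabla w+\rho^{-1}w\cdot\dv(\rho^2\nabla\omega)\Big).
\end{align*}
Since $w=Pw$, \eqref{two} and \eqref{shape} bound this in absolute value by $C\|u\|(\|\nabla w\|+\|u\|)$. The terms containing $|w|^2$ obey the same bound, because \eqref{two} gives
\[
\int\rho\big(\ve^{-2}W'(\rho)-\Delta\rho\big)|w|^2=\frac12\int\rho^2\dv\big(|w|^2\pa_td\,\nabla d\big)+O(\|w\|^2).
\]
Adding these estimates and using Lemma~\ref{scalar}, we find that the left-hand side of \eqref{spec} is at least
\[
\tfrac14a^2\|\nabla w\|^2-C\|u\|\,\|\nabla w\|-C\|u\|^2\ge-C'\|u\|^2 .
\]
Theorem~\ref{T2} follows. \qed

\section{Uniform error estimate}\label{S5}

We prove Theorem~\ref{T3}. As $\tau>m/2$, the solution $u^\ve$ is continuous in $H^\tau$, smooth for $t>0$, and exists as long as its $H^\tau$ norm stays bounded. The difference $w=u^\ve-u^K$ solves
\begin{equation}\label{err}
\pa_tw-\Delta w+\ve^{-2}Df(u^K)w=-\ve^{-2}\mathcal N-\cR^K .
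\end{equation}
Here each component of $\mathcal N$ is a finite sum of polynomials in $u^K$ multiplied by monomials in $w$ of degree at least two.

Let $E=\cE(w)^{1/2}$, so that $\|w\|_{H^l}\le C\ve^{-3l}E$ for $l\le\tau$. For small $\ve$ we have $E(0)<\ve^{k-1}$. Consider the maximal interval in $[0,T]$, starting at $0$, on which $E\le\ve^{k-1}$. There the Sobolev embedding gives
\[
\|w\|_{L^\infty}\le C\ve^{k-1-3\tau}=C\ve^2 .
\]
We use \eqref{res}, the Leibniz rule, and Moser's inequality \cite[Chapter 13, \S3]{Ta}
\[
\|w_1w_2\|_{H^l}\le C\big(\|w_1\|_{L^\infty}\|w_2\|_{H^l}+\|w_2\|_{L^\infty}\|w_1\|_{H^l}\big).
\]
For $i\le\tau$ they give $\|\pa^i\cR^K\|\le C\ve^{k-i}$ and
\begin{align*}
\ve^{-2}\|\pa^i\mathcal N\|&\le C\sum_{l\le i}\ve^{l-i}\|w\|_{H^l}\le C\ve^{-3i}E,\\
\ve^{-2}\big\|\pa^i\big(Df(u^K)w\big)-Df(u^K)\pa^iw\big\|&\le C\sum_{l<i}\ve^{l-i-2}\|w\|_{H^l}\le C\ve^{-3i}E .
\end{align*}
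Apply $\pa^i$ to \eqref{err}, test with $\ve^{6i}\pa^iw$, use Theorem~\ref{T2} for $\pa^iw$, and sum over $i$. The result is
\[
\frac d{dt}E^2\le C\big(E^2+\ve^{2k}\big).
\]
By Gronwall's inequality, $E^2\le C_1\ve^{2k}$ on the interval, with $C_1$ independent of $\ve$ and of the interval. If $C_1\ve^2<1$, this strictly improves the bound $E\le\ve^{k-1}$. The interval is therefore all of $[0,T]$. \qed

\appendix

\section{Proofs for the linear problems}\label{App}

\subsection{The proof of Lemma~\ref{ode}}
The function $\lambda=\sigma^{-1}\int_\R g\,\Theta'dz$ is smooth on $Q$ and vanishes on $\Gamma$. Hence $[\lambda\Theta']$ has zero limits, and it suffices to solve $L_h\phi+g=\lambda\Theta'$ on $\R\times Q$. Translation of $z$ by $h$ preserves profiles, so we may take $h=0$. Put
\[
\phi_1=-\frac{\chi(z)g^+}{W''(b)}-\frac{\chi(-z)g^-}{W''(a)},\qquad\tilde g=\lambda\theta'-g-L_0\phi_1 .
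\]
Then $\tilde g$ is a layer, and $\int_\R\tilde g\,\theta'dz=0$ because $L_0\theta'=0$. Define
\[
J(y)=\int_y^\infty\tilde g\,\theta'dz=-\int_{-\infty}^y\tilde g\,\theta'dz,\qquad\phi_2(z)=\theta'(z)\int_0^z\frac{J(y)}{\theta'(y)^2}\,dy .
\]
Differentiation shows that $L_0\phi_2=\tilde g$. By \eqref{theta} and the two formulas for $J$, we have $|J(y)|\le C_l\theta'(y)(1+|y|)^{-l}$ for every $l$. Thus, for $\pm z\ge0$,
\[
|\phi_2(z)|\le C_l\int_0^{|z|}e^{-\alpha_\pm(|z|-y)}(1+y)^{-l}dy\le C_l'(1+|z|)^{-l}.
\]
The same decay holds for $\pa_z\phi_2=(\theta''\phi_2+J)/\theta'$, and by the equation for all higher $z$-derivatives. Derivatives in $(x,t)$ commute with these formulas. So $\phi_2$ is a layer, and $\phi=\phi_1+\phi_2$ is the required profile. \qed

\subsection{The proof of Lemma~\ref{trans}}
Extend $\gamma$ smoothly to $Q$ and subtract $b^{-2}d\,\gamma$ from $w^+$. This reduces the problem to the case $\gamma=0$. The flow $\Phi_t$ of the vector field $-\pa_td\,\nabla d$ preserves $d$ near $\Gamma$, so it maps $\Omega_0^\pm$ onto $\Omega_t^\pm$. Pull the problem back by $\Phi_t$, and let $\beta=(\rho^\pm)^2$ in $\Omega_0^\pm$. The weak form of the resulting problem is
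\begin{equation}\label{weak}
\int_\Omega\beta\big(\pa_tw\cdot\varphi+A\nabla w:\nabla\varphi+(Bw-r)\cdot\varphi\big)dx=0\qquad\text{for all }\varphi\in H^1(\Omega;\R^n).
\end{equation}
Here $A=D\Phi_t^{-1}(D\Phi_t^{-1})^{\mathsf T}$, with $D\Phi_t^{-1}$ the inverse Jacobian matrix, is smooth and positive definite. The operator $B$ has first order. Its coefficients and $r$ are smooth up to the fixed interface $\Gamma_0$ from each side.

No initial value is prescribed, and we use this freedom to avoid compatibility conditions. Extend $A$, $B$ and $r$ with the same properties to $[-t_0,T]$ for a small $t_0>0$, in such a way that $r=0$ near $t=-t_0$. The Galerkin approximations of \eqref{weak} with $w(-t_0)=0$ are smooth in $t$ and vanish near $-t_0$. Differentiate their equation $l$ times in $t$ and test with $\pa_t^lw$. By induction on $l$ and Gronwall's inequality, $\pa_t^lw$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, uniformly in the approximation. In the limit we obtain a solution $w\in C^\infty([-t_0,T];H^1(\Omega))$.

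Finally we use elliptic regularity for transmission problems \cite[Theorem 4.20]{McL}, in the following form. Let $i\ge1$, and let $w\in H^1(\Omega)$ be a weak solution of $\dv(\beta A\nabla w)=f_0+\dv f_1$ in $\Omega$, where $f_0\in H^{i-1}(\Omega_0^\pm)$ and $f_1\in H^i(\Omega_0^\pm)$ on both sides. Then $w\in H^{i+1}(\Omega_0^\pm)$, with norm controlled by those of $f_0$, $f_1$ and by $\|w\|_{H^1}$. Apply this to the $l$-th time derivative of \eqref{weak}, by induction on $i$ and, for each $i$, on $l$. It shows that every $\pa_t^lw$ is bounded in every $H^i(\Omega_0^\pm)$. So $w$ is smooth up to the interface from both sides, and \eqref{weak} yields the equations and \eqref{jump}. \qed

\end{document}
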